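\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}

\title{Trees, braids and the positivity of the Homflypt polynomial.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of the theorem of Aiello, Conti and
Jones that the normalised HOMFLYPT polynomial at roots of unity is positive
definite on the oriented Thompson group $\vec F$. A shear of space turns each
binary tree into a braid, and positivity on braids is read off from a system
of particles on a circle.
\end{abstract}

\section{Introduction}

An element $g$ of Thompson's group $F$ can be written as a pair $(S,T)$ of
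planar rooted binary trees with the same number $n$ of leaves. The pair is
unique up to adding or removing opposing carets, and $(S,T)(T,U)=(S,U)$, see
\cite{CFP}. Jones \cite{J17} associated with such a pair a link
$\mathcal L(S,T)$ having one crossing for each caret. The pairs whose
chequerboard surface is orientable give a subgroup $\vec F$, and their links
are oriented.

Using state models, Aiello and Conti \cite{AC1,AC2} found that several
evaluations of link polynomials are positive definite functions on $F$ or
$\vec F$. Aiello, Conti and Jones \cite{ACJ} then proved that, at suitable
roots of unity,
\[
 g\mapsto \delta^{-n}P(\mathcal L(S,T))
\]
is positive definite on $\vec F$. Here $P$ is the HOMFLYPT polynomial and
$\delta$ is its value on the unknot. Their argument starts from Wenzl's
positivity theorem for Markov traces \cite{We}, which rests on the
representation theory of Hecke algebras and on a Schur function formula for
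the weights of the trace. They transfer it to skein spaces of tangles with
arbitrary boundary orientations, present $\vec F$ as the group of fractions of
a category of signed forests, and construct a representation on a direct limit
by the method of \cite{J18}.

The purpose of this note is to prove their theorem (Theorem~\ref{main} below)
without any of these tools, Wenzl's theorem included. We assume only the
existence of $P$ \cite{HOMFLY,PT} and the usual descriptions of $F$ and of the
braid groups $B_n$. Each tree $T$ gives a braid $\beta_T\in B_n$ such that
$\mathcal L(S,T)$ is the closure of $\beta_S\beta_T^{-1}$
(Proposition~\ref{braid}). On $B_n$ the normalised polynomial is a positively
weighted trace of explicit unitary matrices (Proposition~\ref{positive}).
So the matrices that have to be positive are Gram matrices.

Both propositions have predecessors, and what we contribute is the short
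route through them. Proposition~\ref{positive} is due to Wenzl. Our matrices
are those of Hoefsmit and Wenzl \cite{Ho,We}, and they also arise from the face
models of \cite{JMO}; for Markov traces built from face models see \cite{DWA}.
Indexing by particles on a circle (as in \cite{KS}, for example) lets us
dispense with Young diagrams and irreducible representations. The Markov
property then comes from one partial fraction expansion, of a kind familiar
from \cite{Ke} and \cite[Chapter VI]{Mac}. The closest work to
Proposition~\ref{braid} is that of Luo and Wan \cite{LW2}. They embed $\vec F$
in a dyadic braid group so that braid closure recovers Jones' link, and apply
this to Temperley--Lieb representations over $\mathbb Q(A)$. Their treatment
uses equivariant direct limits and the half grid diagrams of \cite{LW1}. We
obtain the statement we need from a single shear, in the spirit of Morton's
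threading \cite{Mo}. The final Gram matrix argument follows \cite{AC1,AC2}.

\section{Positivity on the braid groups.}

Fix an integer $r\geq 3$ and put
\[
 s=e^{\pi i/r},\qquad q=s^2,\qquad z=s-s^{-1}.
\]
Let $\mu_r$ be the set of $r$-th roots of unity. Fix $a$ with
$a^2\in\mu_r\setminus\{1\}$, and write $a^2=q^N$ with $1\leq N\leq r-1$. The
HOMFLYPT polynomial is the invariant of oriented links given by
\[
 aP(L_+)-a^{-1}P(L_-)=zP(L_0),\qquad
 P(\text{unknot})=\delta=\frac{a-a^{-1}}{z}\neq0 .
\]
Adding a distant unknot multiplies $P$ by $\delta$. We write $\hat\beta$ for
the closure of a braid $\beta$ and $\sigma_j$ for the Artin generators.

\begin{proposition}\label{positive}
For each $n\geq1$ there are a finite dimensional unitary representation $\pi$
of $B_n$ and a positive operator $W$ such that
\[
 \delta^{-n}P(\hat\beta)=\Tr\big(W\pi(\beta)\big)\qquad(\beta\in B_n).
\]
\end{proposition}

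To construct $\pi$, place $N$ particles on distinct points of $\mu_r$, in any
way, and call this configuration $X_0$. The \emph{move at $u$} takes a particle
from $u$ to $qu$. It is allowed when $u$ is occupied and $qu$ is empty. A
\emph{path} is a word $w=w_1\cdots w_n$ in $\mu_r$ such that the moves at
$w_1,\dots,w_n$ can be made in this order, starting from $X_0$. Let $X_w$ be
the final configuration. Paths have two simple properties.

\begin{enumerate}
\item[(P1)] Any three consecutive letters are distinct. Indeed, between two
moves at $u$ there must be a move at $q^{-1}u$, to refill $u$, and a move at
$qu$, to vacate $qu$. These two are different because $r\geq3$.
\item[(P2)] If consecutive letters $u,v$ satisfy $v\neq q^{\pm1}u$, then
exchanging them gives a path with the same final configuration. Indeed,
$\{u,qu\}$ and $\{v,qv\}$ are disjoint.
\end{enumerate}

For distinct $u,v\in\mu_r$ put
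\[
 \alpha(u,v)=\frac{zv}{v-u},\qquad b(u,v)=b(v,u)=\sqrt{1-|\alpha(u,v)|^2}.
\]
We have $|\alpha(u,v)|=|q-1|/|v-u|$, and the shortest chords of a regular
polygon are its sides. So $b(u,v)$ is real, and it vanishes exactly when
$v=q^{\pm1}u$. Since $\bar z=-z$, we also have
\begin{equation}\label{alpha}
 \alpha(v,u)=z-\alpha(u,v)=-\overline{\alpha(u,v)} .
\end{equation}
On the Hilbert space with orthonormal basis $(e_w)$ indexed by the paths of
length $n$, define operators $G_1,\dots,G_{n-1}$ by
\[
 G_j\,e_{\cdots uv\cdots}
 =\alpha(u,v)\,e_{\cdots uv\cdots}+b(u,v)\,e_{\cdots vu\cdots},
\]
where $u,v$ are the letters in positions $j,j+1$. The second term is omitted
if $b(u,v)=0$, and otherwise it makes sense by (P2).

\begin{lemma}\label{rep}
The $G_j$ are unitary, satisfy $G_j^{-1}=G_j-z$, and define a representation
$\rho_n$ of $B_n$ by $\rho_n(\sigma_j)=G_j$.
\end{lemma}

\begin{proof}
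By \eqref{alpha}, $G_j$ is a direct sum of blocks $(\alpha)$ with $|\alpha|=1$
and blocks
$\left(\begin{smallmatrix}\alpha&b\\ b&-\bar\alpha\end{smallmatrix}\right)$
with $|\alpha|^2+b^2=1$. So it is symmetric and unitary, and
$G_j^{-1}=\overline{G_j}=G_j-z$. If $|i-j|\geq2$, then $G_i$ and $G_j$ involve
disjoint pairs of letters and commute.

Put $G=G_j$, $H=G_{j+1}$ and $Y=GHG-HGH$. We must show that $Y=0$. Define
diagonal (Jucys--Murphy) operators by $J_ie_w=w_ie_w$. The identity
$u\,\alpha(u,v)=v\,(\alpha(u,v)-z)$ gives $GJ_j=J_{j+1}G^{-1}$ and
$HJ_{j+1}=J_{j+2}H^{-1}$. Also $G$ commutes with $J_{j+2}$, and $H$ with $J_j$.
Therefore
\begin{align*}
 GHG\,J_j&=J_{j+2}\,GH^{-1}G^{-1}=J_{j+2}\,(GHG-zGH-z),\\
 HGH\,J_j&=J_{j+2}\,H^{-1}G^{-1}H=J_{j+2}\,(HGH-zGH-z).
\end{align*}
Thus $YJ_j=J_{j+2}Y$. As $Y$ is symmetric, transposing gives $J_jY=YJ_{j+2}$.
Since $Y$ only permutes the letters in positions $j,j+1,j+2$, these two
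relations force $Ye_{\cdots uvx\cdots}$ to be a multiple of
$e_{\cdots xvu\cdots}$ (and to vanish if that word is not a path). By (P1) the
three letters are distinct, so reversing them takes three exchanges. The
coefficient of $e_{\cdots xvu\cdots}$ is therefore $b(u,v)b(u,x)b(v,x)$ for
both $GHG$ and $HGH$, and $Y=0$.
\end{proof}

Next we construct $W$. For a configuration $X$ let
$\Delta(X)=\prod|x-y|>0$, the product being over the two-element subsets
$\{x,y\}$ of $X$. For $x\in X$ put
\[
 p_X(x)=\prod_{y\in X\setminus\{x\}}\frac{sx-s^{-1}y}{x-y}.
\]
If $x=q^my$ with $1\leq m\leq r-1$, the corresponding factor is
$\sin\frac{(m+1)\pi}{r}\big/\sin\frac{m\pi}{r}$. This is nonnegative, so it
equals its modulus $|qx-y|/|x-y|$. Hence
\begin{equation}\label{ratio}
 p_X(x)=\begin{cases}
 \Delta(X')/\Delta(X)&\text{if the move at $x$ is allowed and leads to $X'$},\\
 0&\text{if it is not allowed.}
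 \end{cases}
\end{equation}

\begin{lemma}\label{sums}
Let $d=(s^N-s^{-N})/z$, a positive number. For every configuration $X$, and
every $u\notin X$ with $qu\in X$,
\[
 \sum_{x\in X}p_X(x)=d,\qquad \sum_{x\in X}p_X(x)\,\alpha(u,x)=s^N .
\]
\end{lemma}

\begin{proof}
Comparing residues and values at infinity, we have
\[
 \prod_{y\in X}\frac{s\zeta-s^{-1}y}{\zeta-y}
 =s^N-\sum_{x\in X}p_X(x)\,\frac{zx}{x-\zeta}.
\]
The left side is $s^{-N}$ at $\zeta=0$, and it vanishes at $\zeta=u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{positive}]
For a path $w$ of length $n$ put $m(w)=d^{-n}\Delta(X_w)/\Delta(X_0)>0$, and
let $We_w=m(w)e_w$. By (P2), $W$ commutes with $\rho_n(B_n)$. We claim that the
functions $\chi_n(\beta)=\Tr(W\rho_n(\beta))$ have the following properties,
where $\beta\in B_n$ and $\eta=z/(1-a^{-2})=s^N/d=a/\delta$:
\begin{enumerate}
\item[(i)] $\chi_n$ is a class function, and $\chi_1(1)=1$;
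\item[(ii)] $\chi_n(\beta\sigma_j)-\chi_n(\beta\sigma_j^{-1})=z\chi_n(\beta)$;
\item[(iii)] $\chi_{n+1}(\beta)=\chi_n(\beta)$ and
$\chi_{n+1}(\beta\sigma_n)=\eta\,\chi_n(\beta)$.
\end{enumerate}
Properties (i) and (ii) follow from \eqref{ratio} and the two lemmas. For
(iii), write a path of length $n+1$ as $wx$. The operator $\rho_{n+1}(\beta)$
acts on $w$ as $\rho_n(\beta)$ does and leaves the last letter alone, while the
off-diagonal term of $G_n$ changes the last letter. So the diagonal entries of
$\rho_{n+1}(\beta)$ and $\rho_{n+1}(\beta\sigma_n)$ at $wx$ are
\[
 \rho_n(\beta)_{ww}\qquad\text{and}\qquad\alpha(w_n,x)\,\rho_n(\beta)_{ww}.
\]
Multiply by $m(wx)=m(w)\,p_{X_w}(x)/d$ and sum, first over $x$ and then over
$w$. By \eqref{ratio} we may let $x$ run over all of $X_w$. Since
$w_n\notin X_w$ and $qw_n\in X_w$, Lemma~\ref{sums} gives (iii).

Let $e(\beta)$ be the exponent sum. The functions
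$a^{e(\beta)}\delta^{-n}P(\hat\beta)$ also satisfy (i)--(iii), by the skein
relation and the invariance of $P$. Now (i)--(iii) determine the family
$(\chi_n)$, as in Ocneanu's theorem \cite[Section 5]{J87}; we recall the
reason. By (i) and (ii), $\chi_n$ defines a trace on the quotient $H_n$ of
$\mathbb C B_n$ by the relations $\sigma_j^2=z\sigma_j+1$. We have
$H_{n+1}=H_n+H_n\sigma_nH_n$, where $H_n$ stands for its image. This is clear
for $n=1$, and inductively
\[
 \sigma_nH_n\sigma_n\subset
 H_{n-1}\sigma_n^2+H_{n-1}\sigma_{n-1}\sigma_n\sigma_{n-1}H_{n-1}
 \subset H_n+H_n\sigma_nH_n ,
\]
so that the right side is a subalgebra containing the generators. Hence (i)
and (iii) express $\chi_{n+1}$ in terms of $\chi_n$.

The two families therefore agree, and we may take
$\pi(\beta)=a^{-e(\beta)}\rho_n(\beta)$, which is unitary because $|a|=1$.
\end{proof}

\section{The braid of a tree.}

We use coordinates $(x,y,t)$ on $\mathbb R^3$ and draw diagrams in the plane
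$t=0$. Let $\Pi$ be the plane $y=0$ and $\ell$ the $x$-axis. Tangles lie in the
half-space $y\geq0$ and meet $\Pi$ only at their endpoints, which isotopies
keep fixed.

We first recall the construction of \cite{J17}. A tree $T$ with $n$ leaves
gives an oriented tangle $\tau(T)$ with $2n$ endpoints on $\ell$. Its diagram
has $n$ shaded regions, the $j$-th of which meets $\ell$ between the endpoints
$2j-1$ and $2j$. This region has a sign $\epsilon_j$, and its boundary runs
anticlockwise or clockwise as $\epsilon_j$ is $+$ or $-$. The tree with one
leaf gives a single arc bounding a region of sign $+$. Attaching a caret to the
$j$-th leaf has the following effect:
\[
\begin{tikzpicture}[scale=1.15]
 \fill[gray!25] (0,0) rectangle (1,1.5);
 \draw[thick] (0,0)--(0,1.5) (1,0)--(1,1.5);
 \draw[dashed] (-.4,0)--(1.4,0);
 \node at (.5,.9) {$\epsilon_j$};
 \node[below] at (0,0) {\scriptsize $2j-1$};
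 \node[below] at (1,0) {\scriptsize $2j$};
 \node at (2.3,.75) {$\longmapsto$};
 \begin{scope}[xshift=3.6cm]
  \fill[gray!25] (0,0)--(1,0) arc (180:90:1)--(2,1.5)--(0,1.5)--cycle;
  \fill[gray!25] (2,0)--(3,0) arc (0:90:1)--cycle;
  \draw[thick] (0,0)--(0,1.5) (2,0)--(2,.88) (2,1.12)--(2,1.5);
  \draw[thick] (1,0) arc (180:0:1);
  \draw[dashed] (-.4,0)--(3.4,0);
  \node at (.6,.9) {$\epsilon_j$};
  \node at (2.45,.35) {$-\epsilon_j$};
  \node[below] at (0,0) {\scriptsize $2j-1$};
  \node[below] at (1,0) {\scriptsize $2j$};
  \node[below] at (2,0) {\scriptsize $2j+1$};
  \node[below] at (3,0) {\scriptsize $2j+2$};
 \end{scope}
\end{tikzpicture}
\]
We carry it out in two steps.
\begin{enumerate}
\item[(A)] Insert a small arc just to the right of the endpoint $2j$, bounding
a new region of sign $-\epsilon_j$.
\item[(B)] Cross the endpoints $2j$ and $2j+1$, the new arc passing over the
old strand.
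\end{enumerate}
The two regions have opposite signs. So the two strands crossed in (B) either
both enter the half-space at these endpoints or both leave it.

The chequerboard surface of a pair $(S,T)$ is orientable, that is, the pair
represents an element of $\vec F$, exactly when $S$ and $T$ have the same
sequence of signs. In that case we give $\tau(S)$ and $\tau(T)$ the same
endpoints. Then $\mathcal L(S,T)$ is the union of $\tau(S)$ and the reflection
of $\tau(T)$ in $\Pi$, the latter with its orientation reversed.

\begin{proposition}\label{braid}
One can assign to each tree $T$ with $n$ leaves a braid $\beta_T\in B_n$ so
that $\mathcal L(S,T)$ is the closure of $\beta_S\beta_T^{-1}$ whenever $S$
and $T$ have the same signs.
\end{proposition}

\begin{proof}
Let $h\colon\ell\to\mathbb R$ be $1$ at the endpoints where the tangle enters
the half-space, $-1$ at those where it leaves, affine between consecutive
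endpoints, and constant beyond the outermost ones. The shear
\[
 (x,y,t)\mapsto(x,y,t+h(x))
\]
moves the endpoints into the two rows $t=1$ and $t=-1$ of $\Pi$. By linear
interpolation, any other continuous function with the same values at the
endpoints would give an isotopic tangle.

Call a tangle \emph{braided} if each strand turns strictly monotonically about
$\ell$, through the angle $\pi$, from the row $t=1$ to the row $t=-1$. Such a
tangle is a braid, with the angle as height function and each row numbered from
left to right. We claim that the shear of $\tau(T)$ is isotopic to a braided
tangle. This holds for the empty tangle, and the initial arc is an instance of
(A), so it is enough to check that (A) and (B) preserve the property.

In (A), the shear takes the interval under the new arc to a straight segment
$I\subset\Pi$, which joins the two rows and contains no old endpoint. The new
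arc can be pushed down to an arbitrarily flat half-ellipse over $I$, and this
turns monotonically about $\ell$. By compactness, the isotopy that braids the
old strands keeps them out of some neighbourhood of $I$. So they never meet a
sufficiently flat half-ellipse.

In (B), the function $h$ is constant between the two endpoints, so they become
neighbours in the same row. Crossing them adds a half twist of two neighbouring
strands at the beginning or at the end of the braid. This proves the claim, and
we let $\beta_T$ be the braid obtained.

If $S$ and $T$ have the same signs, they have the same function $h$. The shear
is isotopic to the identity of $\mathbb R^3$ and commutes with the reflection
in $\Pi$. Hence $\mathcal L(S,T)$ is isotopic to the closed braid with axis
$\ell$ that follows $\beta_S$ during the first half turn and retraces $\beta_T$
backwards during the second.
\end{proof}

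\section{The HOMFLYPT function on $\vec F$.}

If $g\in\vec F$ is represented by a pair $(S,T)$ of trees with $n$ leaves, put
\[
 \varphi(g)=\delta^{-n}P(\mathcal L(S,T)).
\]
Adding opposing carets increases $n$ by one and adds a circle lying over a
single strand, which is a distant unknot. So $\varphi(g)$ does not depend on
the pair chosen.

\begin{theorem}[\cite{ACJ}]\label{main}
Let $s=e^{\pi i/r}$ with $r\geq3$ an integer, and let $a^{2r}=1$, $a^2\neq1$.
Then $\varphi$ is a positive definite function on $\vec F$.
\end{theorem}

\begin{proof}
Let $g_1,\dots,g_m\in\vec F$ and $c_1,\dots,c_m\in\mathbb C$. By adding
opposing carets we may write $g_i=(S_i,T)$ with a common tree $T$, having $n$
leaves, say. All the $S_i$ have the same signs as $T$, and
$g_ig_j^{-1}=(S_i,S_j)$. Put $A=\sum_ic_i\,\pi(\beta_{S_i})$. By
Propositions~\ref{braid} and~\ref{positive},
\[
 \sum_{i,j}c_i\overline{c_j}\,\varphi(g_ig_j^{-1})
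 =\sum_{i,j}c_i\overline{c_j}\,
   \Tr\big(W\pi(\beta_{S_i})\pi(\beta_{S_j})^*\big)
 =\Tr(WAA^*)\geq0 . \qedhere
\]
\end{proof}

\begin{remark}
The statement in \cite{ACJ} is the case $a=s^{-2k}$, $r\geq k+2$, where
$\delta=(s^{-2k}-s^{2k})/(s-s^{-1})$. The condition $a^2\neq1$ says that
$\delta\neq0$, as is needed there too for $\varphi$ to be defined. Exchanging
$L_+$ and $L_-$ in the skein relation replaces $a$ by $-a^{-1}$, so both
conventions are covered. If $P$ is normalised to be $1$ on the unknot, the
factor $\delta^{-n}$ becomes $\delta^{1-n}$, as in \cite{AC2}.
\end{remark}

\begin{remark}
The GNS construction applied to $\varphi$ recovers the cyclic subrepresentation
generated by the vacuum vector in \cite{ACJ}. The proof of Theorem~\ref{main}
also works for any oriented link invariant $Q$ that a distant unknot multiplies
by a constant $\delta\neq0$, provided that
$\beta\mapsto\delta^{-n}Q(\hat\beta)$ is positive definite on every $B_n$.
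\end{remark}

\end{document}
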